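\documentclass[a4paper,12pt]{article}

\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ol}{\overline}
\newcommand{\rmL}{\mathrm L}
\newcommand{\rmC}{\mathrm C}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmW}{\mathrm W}
\newcommand{\calE}{\mathcal E}
\newcommand{\calR}{\mathcal R}
\newcommand{\calP}{\mathcal P}
\newcommand{\DDD}{\mathscr D}
\newcommand{\mfD}{\mathfrak D}
\newcommand{\sfD}{\mathsf D}
\newcommand{\mob}{\mathsf m}
\newcommand{\sfn}{\mathsf n}
\newcommand{\sfg}{\mathsf g}
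\newcommand{\bfM}{\mathbf M}
\newcommand{\Rmb}{\mathbf R_{\mathrm{mb}}}
\newcommand{\PM}{{(\pm)}}
\newcommand{\STEP}[1]{\par\smallskip\noindent\underline{\itshape Step #1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{From diffusion to transmission by averaging in time:\\
a short proof of EDP-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenzel and Mielke have shown that the dissipation functionals for nonlinear
diffusion through a thin layer of low conductivity $\Gamma$-converge to a
functional containing a membrane term, which is in general not quadratic. We
give a short and self-contained proof of their theorem.

Both inequalities follow from Jensen's inequality for one and the same time
average. If the averaging window shrinks slowly enough, the averaged fluxes
converge strongly, and the lower bound becomes a static problem at each time.
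The absolute continuity of the membrane flux comes down to the divergence of
$\int_0^1\mathrm dy/y$, and the recovery sequence is given by one formula. The
argument also shows that the energy bound in the theorem can be dropped.
\end{abstract}

\section{Introduction}
\label{se:Intro}

Since the work of Jordan, Kinderlehrer, and Otto \cite{JKO98,Ott01}, diffusion
equations of the form
\begin{equation}
\label{eq:PDE}
\pl_t v=\pl_x\big(A\,\mob(v)\,\pl_xE'(v)\big)\quad\text{in }\DDD={]{-}1,1[}
\end{equation}
with no-flux boundary conditions have been studied as gradient flows. The
gradient structure consists of the energy and the dual dissipation potential
\[
\calE(v)=\int_\DDD E(v)\dd x\quad\text{and}\quad
\calR^*(v,\xi)=\frac12\int_\DDD A\,\mob(v)\,|\pl_x\xi|^2\dd x .
\]
A thin layer of low conductivity is modeled by taking for $A$ the function
\[
A_\eps=A_-\ \text{ on }{]{-}1,0[},\qquad A_\eps=b\eps\ \text{ on }{]0,\eps[},
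\qquad A_\eps=A_+\ \text{ on }{]\eps,1[}.
\]
For $\eps\to0$ the layer turns into a membrane at $x=0$, across which the
density may jump. To find the gradient structure of the limit, one uses
convergence in the sense of the energy-dissipation principle (EDP), see
\cite{LMPR17,DFM19,MMP21}. This means computing the $\Gamma$-limit $\mfD_0$ of
\[
\mfD_\eps(v)=\int_0^T\!\big(\calR_\eps(v,\dot v)
  +\calR_\eps^*(v,-\mathrm D\calE(v))\big)\dd t
\]
and showing that it has the same form, with an effective potential
$\calR_{\mathrm{eff}}$.

For the Boltzmann entropy and $\mob(v)=v$, the limit was computed formally in
\cite[Sec.\,4]{LMPR17}. Building on the thesis \cite[Ch.\,4]{Fre19}, Frenzel
and Mielke \cite{FrM26} proved the convergence for a general class of $E$ and
$\mob$. The cost of a flux $\kappa$ through the membrane is determined by the
cell problem
\begin{equation}
\label{eq:Cell}
\begin{aligned}
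&\ol M(v_-,v_+,\kappa)=\inf\big\{\,\bfM(u,\kappa)\ \big|\ u(0)=v_-,\ u(1)=v_+\big\},
\quad\text{where}\\
&\bfM(u,\kappa)=\int_0^1\!\Big(\frac{\kappa^2}{2\mob(u)}
 +\frac12|\pl_yH(u)|^2\Big)\dd y
\quad\text{and}\quad H(u)=\int_0^u\!\sqrt{\mob(r)}\,E''(r)\dd r .
\end{aligned}
\end{equation}

The main difficulty is the lower bound. Inside the layer there is no
compactness in time, and density and flux are a priori bounded only in
$\rmL^1$. In \cite{FrM26} compactness in the bulk is obtained from
interpolation estimates and the theorem of Rossi and Savar\'e \cite{RoS03}. In
the layer, following \cite{AMPSV12,FrL21}, the functional is relaxed to
measures. The singular parts of the limits are then disintegrated, and the
explicit $\cosh$-type solution of a cell problem shows that the singular part
of the flux vanishes. The recovery sequence is found by three successive
approximations and a diagonal argument.

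The purpose of this note is to give a simpler proof. It rests on three
observations.
\begin{enumerate}
\item The flux is minus the time derivative of the distribution function, and
distribution functions converge strongly. Averaging over a slowly shrinking
time window therefore makes the fluxes converge \emph{strongly}. By Jensen's
inequality this costs nothing in the limit. One can then pass to the limit at
each fixed time, and the density in the layer never needs a space-time limit.
\item At relative depth $y$ in the layer, the integral of the mobility over a
small set of times is at most of order $y$. In the limit the same flux crosses
every depth, so the resistance $\int_0^1\mathrm dy/y=\infty$ excludes
concentration in time.
\item The defect in the continuity equation caused by the mass of the layer can
be assigned to a small admixture of a spatially constant density. By convexity
its cost is then negligible.
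\end{enumerate}

Several ingredients are borrowed. The stretching of the layer comes from
\cite{AMPSV12,LMPR17}. From \cite{FrM26} we take the convexifying change of
variables, the use of time smoothing and of a constant density in the upper
bound, and the identification of the membrane potential through steady states.
Bertini et al.\ \cite[Sec.\,6.1]{BDGJL06} used Jensen's inequality in time to
reduce the long-time cost of a current to the static problem of Bodineau and
Derrida \cite{BoD04}, a close relative of \eqref{eq:Cell}. This is the closest
precedent we know for the first observation. Convexity of the action for
concave mobilities is a basic tool in \cite{DNS09}. No result of these papers
is used below.

As in \cite{FrM26}, the lower bound is proved under a weaker concavity
condition than the upper bound. We do not address the conjecture made there
that the weaker condition suffices for both.

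Section \ref{se:Model} contains the assumptions, the theorem, and the
rescaling. Compactness is proved in Section \ref{se:Apriori}, and the two
inequalities in Sections \ref{se:Liminf} and \ref{se:Limsup}. Section
\ref{se:NESS} identifies the membrane potential.

\section{The membrane problem and the main result}
\label{se:Model}

\subsection{The dissipation functional}

Fix $T>0$ and let $\eps\in{]0,1/2]}$. We write $\calP(\DDD)$ for the set of
probability densities on $\DDD$. A pair $(v,J)\in\rmL^1({]0,T[}{\times}\DDD)^2$
\emph{solves the continuity equation} if $v(t)\in\calP(\DDD)$ for a.a.\ $t$ and
\[
\int_0^T\!\!\int_\DDD\big(v\,\pl_t\phi+J\,\pl_x\phi\big)\dd x\dd t=0
\quad\text{for all }\phi\in\rmC^\infty_{\mathrm c}({]0,T[}{\times}\ol\DDD).
\]
Integrate the first term by parts in $x$. The boundary term vanishes because
the mass is constant, and $\pl_x\phi$ is an arbitrary test function. Hence the
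identity is equivalent to
\begin{equation}
\label{eq:CE}
J(t,x)=-\pl_t\int_{-1}^xv(t,x')\dd x'\quad\text{in the sense of distributions}.
\end{equation}
In particular, $v$ determines $J$. We set
\[
\mfD_\eps(v)=\int_0^T\!\!\int_\DDD\Big(\frac{J^2}{2A_\eps\mob(v)}
 +\frac{A_\eps}2|\pl_xH(v)|^2\Big)\dd x\dd t
\]
if such a $J$ exists, and $\mfD_\eps(v)=\infty$ otherwise.

Two conventions apply throughout. An integral of $|\pl H(\cdot)|^2$ over an
interval is $\infty$ unless $H(\cdot)$ lies in $\rmH^1$ of that interval, in
which case we use the continuous representative. The quotient $q^2/0$ is $0$
for $q=0$ and $\infty$ otherwise. Thus $(q,r)\mapsto q^2/r$ is convex and lower
semicontinuous on $\R\times{[0,\infty[}$, and nonincreasing in $r$.

\subsection{Assumptions on $E$ and $\mob$}

We always assume $A_-,A_+,b>0$ and
\begin{equation}
\label{eq:Ass}
\begin{aligned}
&\mob\in\rmC^0({[0,\infty[}),\quad \mob>0\text{ on }{]0,\infty[},\quad
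E\in\rmC^0({[0,\infty[})\cap\rmC^2({]0,\infty[})\text{ is strictly convex},\\
&H(u)<\infty\quad\text{and}\quad u+\mob(u)\le C\big(1+H(u)^2\big)
\quad\text{for all }u\ge0 .
\end{aligned}
\end{equation}
Then $H$ is a homeomorphism of ${[0,\infty[}$. The weaker concavity condition
asks for a homeomorphism $\psi$ of ${[0,\infty[}$ that restricts to a $\rmC^1$
diffeomorphism of ${]0,\infty[}$ and satisfies
\begin{equation}
\label{eq:Psi}
\begin{aligned}
&\sfn:=\mob\circ\psi\ \text{ and }\ \sfg:=\big((H{\circ}\psi)'\big)^{-2}
\ \text{ are concave on }{]0,\infty[},\\
&\psi^{-1}(u)\le C\big(1+H(u)^2\big)\quad\text{for all }u\ge0 .
\end{aligned}
\end{equation}
The stronger condition is the case $\psi=\mathrm{id}$, that is,
\begin{equation}
\label{eq:Id}
\mob\ \text{ and }\ \frac1{\mob\,(E'')^2}\ \text{ are concave}.
\end{equation}
Being positive and concave on ${]0,\infty[}$, the functions $\sfn$ and $\sfg$
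are nondecreasing and extend continuously to $0$. Hence $\mob$ is
nondecreasing. Since $\sfg$ is finite, we also have $E''>0$.

Conditions \eqref{eq:Psi} and \eqref{eq:Id} are those of
\cite[Sec.\,2.3]{FrM26}, and \eqref{eq:Ass} follows from the standing
assumptions made there. We do not need the superlinearity of $E$ or an upper
bound for $H$.

\subsection{The limit functional and the main theorem}

Let $\DDD^-={]{-}1,0[}$ and $\DDD^+={]0,1[}$. In \eqref{eq:Cell} the infimum is
taken over continuous $u\ge0$. For $v\in\calP(\DDD)$, $J\in\rmL^1(\DDD)$, and
$\kappa\in\R$ we define
\[
L_0(v,J,\kappa)=\sum_\pm\int_{\DDD^\pm}\!\Big(\frac{J^2}{2A_\pm\mob(v)}
 +\frac{A_\pm}2|\pl_xH(v)|^2\Big)\dd x+b\,\ol M(v_-,v_+,\kappa/b).
\]
Here $v_\pm=v(0^\pm)$ are the traces, which exist whenever the integrals are
finite. The limit functional is
\[
\mfD_0(v)=\int_0^TL_0\big(v(t),J(t),\kappa(t)\big)\dd t,\qquad
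\kappa=\frac{\mathrm d}{\mathrm dt}\int_{\DDD^+}v\dd x ,
\]
provided that $(v,J)$ solves the continuity equation for some $J$ and that the
distributional derivative $\kappa$ lies in $\rmL^1(0,T)$. Otherwise
$\mfD_0(v)=\infty$. Finally, let
\[
\Rmb(v_-,v_+,\kappa)=\ol M(v_-,v_+,\kappa)-\ol M(v_-,v_+,0),
\]
and let $\Rmb^*$ be its Legendre transform with respect to $\kappa$.

\begin{theorem}[$\Gamma$-limit of $\mfD_\eps$]
\label{th:Main}
Assume \eqref{eq:Ass} and \eqref{eq:Psi}.

{\upshape(A)} Let $\eps\to0$ along a sequence and let
$\alpha:=\liminf\mfD_\eps(v_\eps)<\infty$. Then a subsequence of $(v_\eps)$
converges strongly in $\rmL^1({]0,T[}{\times}\DDD)$ to some $v$ with
$\mfD_0(v)\le\alpha$.

{\upshape(B)} If \eqref{eq:Id} holds and $\mfD_0(v)<\infty$, then there are
$v_\eps\to v$ in $\rmL^1({]0,T[}{\times}\DDD)$ with
\[
\mfD_\eps(v_\eps)\le\mfD_0(v)+O(\eps^{1/3})\quad\text{and}\quad
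\limsup_{\eps\to0}\sup_{t\in[0,T]}\calE(v_\eps(t))\le\esssup_{t\in[0,T]}\calE(v(t)).
\]

{\upshape(C)} The function $\Rmb(v_-,v_+,\cdot)$ is a dissipation potential,
i.e.\ it is nonnegative, convex, lower semicontinuous, and zero at $0$.
Moreover, $\ol M(v_-,v_+,0)=\frac12(H(v_+){-}H(v_-))^2$, and whenever
$E'(v_\pm)$ are finite we have
\begin{equation}
\label{eq:RR}
\ol M(v_-,v_+,\kappa)=\Rmb(v_-,v_+,\kappa)
 +\Rmb^*\big(v_-,v_+,E'(v_-){-}E'(v_+)\big).
\end{equation}
\end{theorem}

By (A), the inequality $\mfD_0(v)\le\liminf\mfD_\eps(v_\eps)$ holds whenever
$v_\eps\rightharpoonup v$ in $\rmL^1$, with or without a bound on
$\calE(v_\eps(t))$. If $\mfD_0(v)=\infty$, the constant sequence is a recovery
sequence. So Theorem \ref{th:Main} contains the main theorem of
\cite[Sec.\,2.4]{FrM26}. It also contains the two refinements in
\cite[Sec.\,2.5]{FrM26}, namely the lower bound under \eqref{eq:Psi} and the
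energy bound for recovery sequences.

By (C), $\mfD_0$ has the form required for EDP-convergence, with
\[
\calR^*_{\mathrm{eff}}(v,\xi)=\sum_\pm\int_{\DDD^\pm}\frac{A_\pm}2\mob(v)|\pl_x\xi|^2\dd x
+b\,\Rmb^*\big(v_-,v_+,\xi(0^+){-}\xi(0^-)\big).
\]
If $E'(0)=-\infty$ and a trace vanishes, the last term in \eqref{eq:RR} stands
for its continuous extension $\ol M(v_-,v_+,0)$. This agrees with
\cite[Sec.\,2.5]{FrM26}, where the limit is defined through $\ol M$.

\begin{remark}
In \cite[Sec.\,2.5]{FrM26} the competitors in \eqref{eq:Cell} lie in
$\rmW^{1,1}(0,1)$. This gives the same infimum. Indeed, replace
$z=H(u)\in\rmH^1(0,1)$ by $\hat z(y)=\min\{\max_{[0,y]}z,\max_{[y,1]}z\}$. The
boundary values are unchanged, $\hat z\ge z$, and $|\hat z'|\le|z'|$, so $\bfM$
does not increase. Since $\hat z$ is monotone on each side of a maximum point
and $H^{-1}$ is locally absolutely continuous, $H^{-1}(\hat z)$ lies in
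$\rmW^{1,1}(0,1)$.
\end{remark}

\subsection{Stretching the layer}

Let $I=[-1,2]$, $I_-=[-1,0]$, $I_0={]0,1[}$, $I_+=[1,2]$, and
$I_\PM=I_-\cup I_+$. The products of $I$, $I_0$, $I_\PM$ with ${]0,T[}$ are
denoted by $\Omega$, $\Omega_0$, $\Omega_\PM$. For $\eps\in[0,1/2]$ let
$X_\eps:I\to\ol\DDD$ be continuous and piecewise affine, with $X_\eps(-1)=-1$
and slopes $1$, $\eps$, $1{-}\eps$ on $I_-$, $I_0$, $I_+$. We call
$(u,Q)\in\rmL^1(\Omega)^2$ with $u\ge0$ \emph{$\eps$-admissible} if
\[
F_\eps[u](t,y):=\int_{-1}^yX_\eps'(y')\,u(t,y')\dd y'\quad\text{satisfies}\quad
F_\eps[u](\cdot,2)=1\ \text{ and }\ \pl_tF_\eps[u]=-Q .
\]
With $\mathbb A$ equal to $A_-$, $b$, $A_+$ on $I_-$, $I_0$, $I_+$, we define
\[
L(u,Q)=\int_I\Big(\frac{Q^2}{2\mathbb A\,\mob(u)}+\frac{\mathbb A}2|\pl_yH(u)|^2\Big)\dd y
\quad\text{and}\quad \sfD(u,Q)=\int_0^TL\big(u(t),Q(t)\big)\dd t .
\]

Let $\eps>0$. By \eqref{eq:CE}, the substitution $u=v\circ X_\eps$,
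$Q=J\circ X_\eps$ is a bijection between solutions of the continuity equation
and $\eps$-admissible pairs. It turns $\mfD_\eps$ into $\sfD$, except that
$A_+$ is replaced by $A_+/(1{-}\eps)$. Hence
\begin{equation}
\label{eq:Sandwich}
(1{-}\eps)\,\sfD(u,Q)\le\mfD_\eps(v)\le(1{-}\eps)^{-1}\sfD(u,Q).
\end{equation}

Let $\eps=0$. The same substitution on $I_\PM$ relates $(v,J)$ to the bulk part
of $(u,Q)$, and $F_0[u]=1-\int_{\DDD^+}v\dd x$ on $\Omega_0$. Thus $(u,Q)$ is
$0$-admissible if and only if $(v,J)$ solves the continuity equation,
$\kappa\in\rmL^1(0,T)$, and $Q(t,y)=\kappa(t)$ on $\Omega_0$. For such $Q$ the
part of $L$ over $I_0$ is $b\,\bfM(u,\kappa/b)$. At each time we therefore have
\begin{equation}
\label{eq:Fill}
L_0(v,J,\kappa)=\inf\big\{\,L(\tilde u,Q)\ \big|\ \tilde u=v\circ X_0\text{ on }I_\PM\big\}.
\end{equation}

Finally, continuity of translations and dilations in $\rmL^1$ shows that
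\begin{equation}
\label{eq:Back}
\sup_\eps\|u_\eps\|_{\rmL^1(\Omega_0)}<\infty\ \text{ and }\
u_\eps\to v\circ X_0\text{ in }\rmL^1(\Omega_\PM)
\quad\Longrightarrow\quad u_\eps\circ X_\eps^{-1}\to v\text{ in }\rmL^1 .
\end{equation}

\section{A priori estimates}
\label{se:Apriori}

From now on we assume \eqref{eq:Ass} and \eqref{eq:Psi}. The constants $C$ may
depend on the data and on the curve or sequence under consideration, but not on
$\eps$ or on the auxiliary parameters.

\subsection{The static functional}

The Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:Hoelder}
|H(u(y))-H(u(y'))|^2\le C\,|y{-}y'|\,L(u,Q)\quad\text{for }y,y'\in I .
\end{equation}
Suppose that $L(u,Q)<\infty$ and $\int_{I_-}u\dd y\le1$. For $r\in{]0,1]}$ there
is $y'\in[-r,0]$ with $u(y')\le1/r$. Setting $\omega(r)=1+H(1/r)^2$, we obtain
from \eqref{eq:Ass}, \eqref{eq:Psi}, and \eqref{eq:Hoelder} that
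\begin{equation}
\label{eq:Sup}
u(y)+\mob(u(y))+\psi^{-1}(u(y))\le C\big(\omega(r)+(r{+}|y|)\,L(u,Q)\big)
\quad\text{for }y\in I .
\end{equation}

\begin{lemma}[Compactness and convexity at fixed time]
\label{le:Static}
{\upshape(a)} Let $Q_k\to Q$ in $\rmL^1(I)$, and let $\min_Iu_k$ and
$L(u_k,Q_k)$ be bounded. Then a subsequence of $(u_k)$ converges uniformly to
some $u$ with $L(u,Q)\le\liminf L(u_k,Q_k)$.

{\upshape(b)} The map $(w,Q)\mapsto L(\psi(w),Q)$ is convex and lower
semicontinuous on the set of all $(w,Q)\in\rmC^0(I)\times\rmL^1(I)$ with $w\ge0$.

The same holds for $\bfM$, with $\kappa\in\R$ in place of $Q$. In particular,
$\ol M$ is lower semicontinuous, and the infimum in \eqref{eq:Cell} is attained.
\end{lemma}

\begin{proof}
(a) The functions $H(u_k)$ are bounded in $\rmH^1(I)$. Choose a subsequence
realizing the liminf along which they converge weakly and uniformly, and along
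which $Q_k\to Q$ a.e. Then $u_k$ converges uniformly. Now use Fatou's lemma for
the first term of $L$ and weak lower semicontinuity for the second.

(b) Lower semicontinuity follows from (a). For convexity put $K=H\circ\psi$, so
that $K'=\sfg^{-1/2}$ and $K^{-1}\in\rmC^1({[0,\infty[})$. If $K(w)\in\rmH^1$,
then $w\in\rmH^1$ and $|\pl_yK(w)|^2=|\pl_yw|^2/\sfg(w)$ a.e.; on $\{w=0\}$ both
sides vanish a.e. Conversely, let $w\in\rmH^1$ and
$|\pl_yw|^2/\sfg(w)\in\rmL^1$. As $\sfg$ is nondecreasing, $K(w{+}\eta)$ stays
bounded in $\rmH^1$ for $\eta\downarrow0$, and so $K(w)\in\rmH^1$. Hence
\[
L(\psi(w),Q)=\int_I\Big(\frac{Q^2}{2\mathbb A\,\sfn(w)}
 +\frac{\mathbb A\,|\pl_yw|^2}{2\,\sfg(w)}\Big)\dd y\quad\text{for }w\in\rmH^1(I),
\]
and $L(\psi(w),Q)=\infty$ otherwise. This is convex because $\sfn$ and $\sfg$ are
concave. The proofs for $\bfM$ are identical.
\end{proof}

\subsection{Compactness and the limiting flux}

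\begin{proposition}
\label{pr:Compact}
Let $\eps\to0$ along a sequence, and let $(u_\eps,Q_\eps)$ be $\eps$-admissible
with $\sfD(u_\eps,Q_\eps)\le C$. Then $u_\eps$ and $\psi^{-1}(u_\eps)$ are
bounded in $\rmL^1(0,T;\rmC^0(I))$. Moreover, there is a $0$-admissible pair
$(u,Q)$ such that, along a subsequence,
\[
F_\eps[u_\eps]\to F_0[u]\ \text{ in }\rmL^1(\Omega),\qquad
u_\eps\to u\ \text{ and }\ \psi^{-1}(u_\eps)\to\psi^{-1}(u)
\ \text{ in }\rmL^1(\Omega_\PM).
\]
\end{proposition}

\begin{proof}
We write $F_\eps=F_\eps[u_\eps]$ and pass to subsequences without relabeling.

\STEP{1. Distribution functions.} By \eqref{eq:Sup} with $r=1$, the functions
$u_\eps$, $\mob(u_\eps)$, and $\psi^{-1}(u_\eps)$ are bounded in
$\rmL^1(0,T;\rmC^0(I))$. By Cauchy--Schwarz,
\begin{equation}
\label{eq:CS}
\iint_B|Q_\eps|\dd y\dd t\le C\Big(\iint_B\mob(u_\eps)\dd y\dd t\Big)^{1/2}
\quad\text{for all measurable }B\subset\Omega .
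\end{equation}
Hence $F_\eps$, which takes values in $[0,1]$, is bounded in
$\rmW^{1,1}(\Omega)$. By Rellich's theorem we may assume $F_\eps\to F$ in
$\rmL^1(\Omega)$ and a.e.

\STEP{2. The density in the bulk.} This is a one-dimensional form of the
Aubin--Lions argument. For $r\in{]0,1/2]}$ and $y\in I_\pm$, let $y_r\in I_\pm$
be obtained by moving $y$ a distance $r$ in the direction of the midpoint of
$I_\pm$. The mean value of $u_\eps(t,\cdot)$ between $y$ and $y_r$ is
\[
a_\eps^r(t,y)=\frac{F_\eps(t,y_r)-F_\eps(t,y)}{X'_\eps(y)\,(y_r-y)}\in[0,2/r].
\]
For fixed $r$, Step 1 and dominated convergence show that $H(a^r_\eps)$
converges in $\rmL^2(\Omega_\PM)$. The mean value is attained by
$u_\eps(t,\cdot)$ at a point within distance $r$ of $y$, so \eqref{eq:Hoelder}
gives
\[
\|H(u_\eps)-H(a_\eps^r)\|^2_{\rmL^2(\Omega_\PM)}\le Cr .
\]
Thus $H(u_\eps)$ is a Cauchy sequence in $\rmL^2(\Omega_\PM)$, and we may assume
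$u_\eps\to u$ a.e.\ in $\Omega_\PM$. The functions $u_\eps$, $\mob(u_\eps)$, and
$\psi^{-1}(u_\eps)$ are dominated by $C(1{+}H(u_\eps)^2)$, so they converge in
$\rmL^1(\Omega_\PM)$ by Vitali's theorem. Extend $u$ by $0$ to $\Omega_0$. Since
$X'_\eps=\eps$ on $I_0$, we have $X'_\eps u_\eps\to X_0'u$ in $\rmL^1(\Omega)$.
Hence $F=F_0[u]$ and $F(\cdot,2)=1$. It remains to show that $Q:=-\pl_tF$ is an
integrable function.

\STEP{3. The flux in the bulk.} By Step 2 and \eqref{eq:CS}, the fluxes
$Q_\eps=-\pl_tF_\eps$ are equi-integrable on $\Omega_\PM$. The Dunford--Pettis
theorem gives $\pl_tF\in\rmL^1(\Omega_\PM)$.

\STEP{4. The flux in the layer.} On $\Omega_0$ the function $F$ does not depend
on $y$, say $F(t,y)=\mu(t)$. Let $O\subset{]0,T[}$ be open and nonempty, and let
$\phi\in\rmC_{\mathrm c}^\infty(O)$ with $|\phi|\le1$. For $y\in I_0$, estimate
\eqref{eq:Sup} with $r=y$ gives
$\int_O\mob(u_\eps(t,y))\dd t\le C\,(|O|\,\omega(y)+y)$. By Cauchy--Schwarz we
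find, for a.a.\ $y\in I_0$,
\[
\Big(\int_0^T\!\dot\phi\,F_\eps(t,y)\dd t\Big)^2
=\Big(\int_0^T\!\phi\,Q_\eps(t,y)\dd t\Big)^2
\le C\big(|O|\,\omega(y)+y\big)\int_0^T\frac{Q_\eps(t,y)^2}{\mob(u_\eps(t,y))}\dd t .
\]
Divide by $|O|\,\omega(y)+y$, integrate over $I_0$, and let $\eps\to0$. Fatou's
lemma yields
\[
\Lambda(|O|)\,\Big(\int_0^T\!\dot\phi\,\mu\dd t\Big)^2\le C,\quad\text{where }\
\Lambda(s)=\int_0^1\frac{\mathrm dy}{s\,\omega(y)+y}>0
\]
and $C$ is independent of $O$ and $\phi$. Thus $\dot\mu$ is a finite signed
measure with $|\dot\mu|(O)\le C\Lambda(|O|)^{-1/2}$. By monotone convergence,
$\Lambda(s)\to\int_0^1\mathrm dy/y=\infty$ as $s\downarrow0$. So $|\dot\mu|$
vanishes on Lebesgue null sets, which means $\dot\mu\in\rmL^1(0,T)$. Since only
the time derivative is involved, Steps 3 and 4 together give
$\pl_tF\in\rmL^1(\Omega)$.
\end{proof}

\section{The $\Gamma$-liminf estimate}
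\label{se:Liminf}

\subsection{Averaging in time}

Fix $\chi\in\rmC^\infty_{\mathrm c}({]0,T[})$ with $\chi\ge0$ and $\int\chi=1$.
For $h\in{]0,1/2]}$, a Banach space $Z$, and $f\in\rmL^1(0,T;Z)$ we set
\[
S_hf(t)=\int_0^T\!\chi(s)\,f\big((1{-}h)t+hs\big)\dd s
=\int_0^T\frac1h\,\chi\Big(\frac{\tau-(1{-}h)t}h\Big)f(\tau)\dd\tau,
\qquad t\in[0,T].
\]
This average involves only times in $[0,T]$. The first formula gives
\[
\|S_hf\|_{\rmL^1}\le(1{-}h)^{-1}\|f\|_{\rmL^1},\qquad\text{and}\qquad
\pl_tS_hf=(1{-}h)S_h\pl_tf\ \text{ for }f\in\rmW^{1,1}(0,T;Z).
\]
By density of continuous functions, $S_hf\to f$ in $\rmL^1(0,T;Z)$ as $h\to0$.
The second formula gives
\begin{equation}
\label{eq:Smooth}
\|S_hf\|_{\rmL^\infty}\le Ch^{-1}\|f\|_{\rmL^1}\quad\text{and}\quad
\|\pl_tS_hf\|_{\rmL^\infty}\le Ch^{-2}\|f\|_{\rmL^1}.
\end{equation}

Now let $0\le w\in\rmL^1(0,T;\rmC^0(I))$ and $Q\in\rmL^1(\Omega)$. By Lemma
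\ref{le:Static}(b) and Jensen's inequality we have
$L(\psi(S_hw),S_hQ)\le S_h\big[L(\psi(w),Q)\big]$ at each time. Multiplying the
flux by $1{-}h$ does not increase $L$, so integration in $t$ yields
\begin{equation}
\label{eq:Jensen}
(1{-}h)\,\sfD\big(\psi(S_hw),(1{-}h)S_hQ\big)\le\sfD(\psi(w),Q).
\end{equation}

\subsection{Proof of Part A of Theorem \ref{th:Main}}

\STEP{1. Compactness.} We may assume $\mfD_\eps(v_\eps)\to\alpha$. By
\eqref{eq:Sandwich}, the corresponding $\eps$-admissible pairs satisfy
$\sfD(u_\eps,Q_\eps)\to\alpha$. Take the subsequence and the pair $(u,Q)$ from
Proposition \ref{pr:Compact}, and let $(v,J,\kappa)$ be associated with $(u,Q)$.
Then $v_\eps\to v$ in $\rmL^1$ by \eqref{eq:Back}. We write
$F_\eps=F_\eps[u_\eps]$, $F=F_0[u]$, and $w_\eps=\psi^{-1}(u_\eps)$.

\STEP{2. Slow averaging.} Define
\[
h=h_\eps:=\eps+\|F_\eps-F\|_{\rmL^1(\Omega)}^{1/3}\to0,\qquad
\bar w_\eps=S_hw_\eps,\qquad \bar Q_\eps=(1{-}h)S_hQ_\eps .
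\]
Since the operators $S_h$ are uniformly bounded and tend to the identity
pointwise, we have $\bar w_\eps\to\psi^{-1}(u)$ in $\rmL^1(\Omega_\PM)$. By
\eqref{eq:Smooth} with $Z=\rmL^1(I)$,
\[
\|\bar Q_\eps-(1{-}h)S_hQ\|_{\rmL^1(\Omega)}=\|\pl_tS_h(F_\eps-F)\|_{\rmL^1(\Omega)}
\le Ch^{-2}\|F_\eps-F\|_{\rmL^1(\Omega)}\le Ch .
\]
Hence $\bar Q_\eps\to Q$ strongly in $\rmL^1(\Omega)$. Along a further
subsequence we have, for a.a.\ $t$,
\[
\bar w_\eps(t)\to\psi^{-1}(u(t))\ \text{ in }\rmL^1(I_\PM)\quad\text{and}\quad
\bar Q_\eps(t)\to Q(t)\ \text{ in }\rmL^1(I).
\]

\STEP{3. The limit at fixed time.} For such $t$ we claim that
\begin{equation}
\label{eq:Pointwise}
L_0\big(v(t),J(t),\kappa(t)\big)\le
\liminf_{\eps\to0}L\big(\psi(\bar w_\eps(t)),\bar Q_\eps(t)\big).
\end{equation}
Suppose the right-hand side is finite, and take a subsequence realizing it. As
$\min_I\bar w_\eps(t)\le\|\bar w_\eps(t)\|_{\rmL^1(I_-)}$ is bounded, Lemma
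\ref{le:Static}(a) applies. It provides a uniform limit $\tilde u$ of a
subsequence of $\psi(\bar w_\eps(t))$ for which $L(\tilde u,Q(t))$ is at most
the right-hand side. Since $\tilde u=u(t)$ on $I_\PM$, the claim follows from
\eqref{eq:Fill}.

Integrating \eqref{eq:Pointwise} and using Fatou's lemma and \eqref{eq:Jensen},
we conclude
\[
\mfD_0(v)\le\liminf_{\eps\to0}\sfD\big(\psi(\bar w_\eps),\bar Q_\eps\big)
\le\lim_{\eps\to0}\frac{\sfD(u_\eps,Q_\eps)}{1-h_\eps}=\alpha .
\]
This proves Part A. \qed

\section{The $\Gamma$-limsup estimate}
\label{se:Limsup}

We now prove Part B of Theorem \ref{th:Main}. So let $\psi=\mathrm{id}$ and
$\mfD_0(v)<\infty$, and let $J$ and $\kappa$ be the fluxes of $v$.

\STEP{1. Filling in the layer.} We use the von Neumann--Aumann selection theorem
\cite[Thm.\,III.22]{CaV77}: if $Y$ is a Polish space and a Borel subset of
${]0,T[}\times Y$ has a nonempty section for a.a.\ $t$, then it contains
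$(t,p(t))$ for a.a.\ $t$, for some Lebesgue measurable $p:{]0,T[}\to Y$.

Choose Borel representatives of $v_\pm$ and $\kappa$. Consider the set of all
$(t,p)$ such that $p\in\rmC^0([0,1])$ is a minimizer for
$\ol M(v_-(t),v_+(t),\kappa(t)/b)$. By Lemma \ref{le:Static}, this set is Borel
and a.a.\ of its sections are nonempty. With a measurable selection $p(t)$ we put
\[
(u,Q)=(v\circ X_0,J\circ X_0)\ \text{ on }\Omega_\PM,\qquad
\big(u(t),Q(t)\big)=\big(p(t),\kappa(t)\big)\ \text{ on }I_0 .
\]
Then $\sfD(u,Q)=\mfD_0(v)$. By \eqref{eq:Sup} we have
$u\in\rmL^1(0,T;\rmC^0(I))$, and $(u,Q)$ is $0$-admissible.

\STEP{2. The recovery sequence.} Let $h=\eps^{1/3}$ be small. The pair
$\bar u=S_hu$, $\bar Q=(1{-}h)S_hQ$ is again $0$-admissible. By
\eqref{eq:Smooth} with $Z=\rmC^0(I)$ we have $|\bar u|\le Ch^{-1}$ and
$|\pl_t\bar u|\le Ch^{-2}$. Since $|X_\eps'-X_0'|\le h^3$, the defect
$R=F_\eps[\bar u]-F_0[\bar u]$ satisfies $|R|\le Ch^2$ and $|\pl_tR|\le Ch$.
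Define
\[
(u_\eps,Q_\eps)=(1{-}h)\,(\bar u,\bar Q)+h\,(c,q),
\]
where
\[
c(t)=\frac12-\frac{1{-}h}{2h}R(t,2),\qquad
q(t,y)=-\frac{1{-}h}h\,\pl_tR(t,y)-\dot c(t)\big(X_\eps(y){+}1\big).
\]
For small $\eps$ we have $c\in[1/4,3/4]$ and $|q|\le C$. The identity
\[
F_\eps[u_\eps]=(1{-}h)\big(F_0[\bar u]+R\big)+h\,c\,(X_\eps{+}1)
\]
shows that $F_\eps[u_\eps](\cdot,2)=1$ and $\pl_tF_\eps[u_\eps]=-Q_\eps$. Thus
$(u_\eps,Q_\eps)$ is $\eps$-admissible. As $u_\eps\to u$ in $\rmL^1(\Omega)$, the
curves $v_\eps=u_\eps\circ X_\eps^{-1}$ converge to $v$ in $\rmL^1$ by
\eqref{eq:Back}.

\STEP{3. Dissipation.} Since $c$ does not depend on $y$, the bounds on $c$ and
$q$ give $\sfD(c,q)\le C$. By \eqref{eq:Sandwich}, the convexity of $\sfD$, and
\eqref{eq:Jensen},
\[
(1{-}\eps)\,\mfD_\eps(v_\eps)\le(1{-}h)\,\sfD(\bar u,\bar Q)+h\,\sfD(c,q)
\le\mfD_0(v)+Ch .
\]

\STEP{4. Energy.} The function $E''=(\mob\,\sfg)^{-1/2}$ is nonincreasing, so
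$|E(r)|\le C(1{+}r^2)$ and $\eps\,|E(\bar u)|\le Ch$. By convexity of $E$ and
Jensen's inequality, we obtain for all $t\in[0,T]$
\[
\calE(v_\eps(t))=\int_IX'_\eps E(u_\eps(t))\dd y
\le(1{-}h)\int_{I_\PM}\!\!E(\bar u(t))\dd y+Ch
\le(1{-}h)\esssup_{s\in[0,T]}\calE(v(s))+Ch .
\]
This proves Part B. \qed

\section{Steady states and the membrane potential}
\label{se:NESS}

It remains to prove Part C of Theorem \ref{th:Main}. The argument is that of
\cite[Sec.\,6.3]{FrM26}, which we include for completeness. Fix $v_\pm\ge0$ and
omit them from the notation.

By Lemma \ref{le:Static}, the function $\kappa\mapsto\ol M(\kappa)$ is lower
semicontinuous. It is convex because it arises by minimizing the jointly convex
function $\bfM(\psi(w),\kappa)$ over a fixed convex set of $w$. It is clearly
smallest at $\kappa=0$. There $H(u)$ is affine for the optimal $u$, which gives
$\ol M(0)=\frac12(H(v_+){-}H(v_-))^2$. Hence $\Rmb$ is a dissipation potential.

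Now let $E'(v_\pm)$ be finite and $\delta=E'(v_-)-E'(v_+)$. Since
$\Rmb^*(\delta)=\ol M(0)+\sup_\kappa\big(\kappa\delta-\ol M(\kappa)\big)$,
identity \eqref{eq:RR} is equivalent to
\begin{equation}
\label{eq:Contact}
\inf_{\kappa\in\R}\big(\ol M(\kappa)-\kappa\delta\big)=0 .
\end{equation}
For $v_-=v_+$ this is obvious, so let $v_-\ne v_+$. Consider a competitor $u$
with $\bfM(u,\kappa)<\infty$. On $\{u>0\}$ the function $E'(u)$ is locally
absolutely continuous, and
\begin{equation}
\label{eq:Square}
\frac{\kappa^2}{2\mob(u)}+\frac12|\pl_yH(u)|^2
=\frac{\big(\kappa+\mob(u)\,\pl_yE'(u)\big)^2}{2\mob(u)}-\kappa\,\pl_yE'(u).
\end{equation}
By continuity there is an interval ${]y_-,y_+[}\subset{]0,1[}$ with
$u(y_\pm)=v_\pm$ on which $u$ lies strictly between $v_-$ and $v_+$. Integrating
\eqref{eq:Square} over it gives $\bfM(u,\kappa)\ge\kappa\delta$.

For equality, let $G(u)=\int_0^u\mob(r)E''(r)\dd r$, which is finite because $H$
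is. Take the steady state
\[
u(y)=G^{-1}\big((1{-}y)\,G(v_-)+y\,G(v_+)\big)\quad\text{with flux}\quad
\kappa=G(v_-)-G(v_+).
\]
On ${]0,1[}$ it is positive and satisfies $\mob(u)\,\pl_yE'(u)=-\kappa$. The
square in \eqref{eq:Square} therefore vanishes, and
$\bfM(u,\kappa)=\kappa\delta$. This proves \eqref{eq:Contact} and completes the
proof of Theorem \ref{th:Main}. \qed

\end{document}
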